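\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\rf}[1]{(\ref{#1})}
\newcommand{\cV}{\mathcal V}
\def\K{K{\"a}hler}

\title{KKLT without AdS at large volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\notoc

\abstract{Linde found that the KKLT model with superpotential $W_0-Ae^{-aT}$ has dS vacua which do not originate from a supersymmetric AdS vacuum. They require $W_0>A$, and their instanton action is below $1.569$. We show that the same superpotential and the same uplift give dS vacua without AdS for every $W_0/A>0$, and therefore at arbitrarily large volume and instanton action, if $T$ is the modulus of a suitable divisor with negative triple self-intersection. Before the uplift the potential has no stationary points at all. We solve the model exactly for any number of \K\ moduli and obtain a necessary and sufficient geometric condition for these vacua. The condition holds in F-theory on the blow-up of $\mathbb P^3$ along a twisted cubic. At small $W_0/A$ the vacua survive $\alpha'$ corrections. With three exponentials, warped $\overline{D3}$ branes also give dS vacua at arbitrarily large volume without supersymmetric AdS.}

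\begin{document}
\maketitle
\parskip 4.5pt

\section{Introduction}

The KKLT construction \cite{KKLT} has two steps: one stabilizes the moduli in a supersymmetric AdS vacuum, and then raises its energy. Explicit searches for dS vacua follow this order \cite{Candidate,Million}. Linde observed that the first step can be omitted \cite{Linde}. He used the formulation with a nilpotent field $X$ \cite{FKL,KW},
\be\label{model}
W=W_0-Ae^{-aT}+\mu^2X\ ,\qquad K=-2\ln\cV+X\bar X\ ,
\ee
with a single modulus, $\cV=(T+\bar T)^{3/2}$. The field $X$ adds to the potential the term $\mu^4/\cV^2$, which has the form of the energy of a $\overline{D3}$ brane in the bulk. For $W_0>A$ this model has no supersymmetric AdS vacuum, but it does have a dS minimum.

All of these minima lie in the interval
\be\label{window}
1<a\,{\rm Re}\,T<1.569\ .
\ee
At given $a$ the volume is thus bounded, and the parameter $e^{-a{\rm Re}T}$ of the nonperturbative expansion exceeds $0.2$. Outside this interval the AdS vacuum returns. One might conclude that KKLT without AdS is possible only where corrections to \rf{model} are hard to suppress. Our goal is to show that this is not so.

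We keep \rf{model}, but allow $h$ \K\ moduli $T_i=\tau_i+i\theta_i$, with no orientifold-odd moduli. In terms of the \K\ class $J=t^iD_i$ one has $\cV=\frac16J^3$ and $\tau_i=\frac12D_iJ^2$, where products denote intersection numbers. The field in the exponent,
\be
T=\tau+i\theta\ ,\qquad \tau=\tfrac12DJ^2>0\ ,
\ee
is the modulus of one effective divisor $D$. The dilaton and the complex structure moduli are taken to be fixed. After removing phases, $a$, $A$, $W_0$ and $\mu$ are positive parameters.

Bobkov, Braun, Kumar and Raby \cite{BBKR} showed that this model has a supersymmetric AdS solution only if $D$ is ample. In that case its uplift fixes all $\tau_i$ and reduces to the one-modulus problem. We will be interested in divisors with $D^3<0$, which are never ample.

In section \ref{noads} we show that for $D^3\le0$ and $\mu=0$ the potential has no stationary points. In section \ref{uplift} we classify the nondegenerate Minkowski vacua of \rf{model} and deform them to dS. For $D^3<0$ we find a new branch on which \rf{window} is replaced by $1<a\tau<\infty$. Section \ref{example} gives an explicit geometry, section \ref{corr} treats corrections to $K$ and $W$, and section \ref{warped} treats warped branes. In section \ref{disc} we compare with other constructions and describe what a string realization would still require.

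\section{No AdS to uplift}\label{noads}

Define
\be
k_0=J^3\ ,\quad k_1=DJ^2\ ,\quad k_2=D^2J\ ,\quad k_3=D^3\ ,
\ee
\be\label{uwb}
u={k_0k_2\over k_1^2}\ ,\qquad w={k_0^2k_3\over k_1^3}\ ,\qquad b=1-{2u\over3}\ .
\ee
The quantities \rf{uwb} depend only on the ray of $J$, which we call the shape and parametrize by $h-1$ coordinates $z$. The sign of $w$ is that of $D^3$. By the Hodge index theorem $u\le1$, with equality only for $J\propto D$.

We use the standard expressions $K_i=-t^i/(2\cV)$ and $K^{i\bar j}=4\tau_i\tau_j-4\cV\,D_iD_jJ$. They give $K^{i\bar j}K_{\bar j}=-2\tau_i$, $K^{i\bar j}K_iK_{\bar j}=3$ and $K^{T\bar T}=4b\tau^2$. For any superpotential $W(T)+\mu^2X$, the potential at $X=0$ is therefore
\be\label{pot}
V={E+\mu^4\over\cV^2}\ ,\qquad E=4b\tau^2|W'|^2-4\tau\,{\rm Re}(W'\overline W)\ .
\ee
In the model \rf{model}, with $x=a\tau$,
\be\label{E}
E=4A^2e^{-2x}(bx^2+x)-4AW_0\,xe^{-x}\cos a\theta\ .
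\ee
The potential of \cite{Linde} is the case $u=1$, $b=1/3$. Differentiating \rf{E} at fixed $z$ and $\theta$, one obtains the identity
\be\label{Ex}
x\,\partial_xE=(1-x)E-4A^2x^2e^{-2x}(bx+1-b)\ .
\ee

We also need a variation which changes the shape. Let a dot denote the derivative along the vector field
\be\label{flow}
\dot J={k_0\over k_1}D-uJ\ .
\ee
Then $\dot k_0=3(1-u)k_0$, $\dot k_1=0$ and $\dot k_2=k_0k_3/k_1-uk_2$. Hence $\dot x=0$ and
\be\label{dots}
{\dot\cV\over\cV}=3(1-u)\ ,\qquad \dot u=w+3u-4u^2\ ,\qquad \dot w=6w(1-u)\ ,
\ee
\be\label{Edot}
\dot E=-{8\over3}A^2x^2e^{-2x}\,\dot u\ .
\ee

Suppose that $\mu=0$ and that $V=E/\cV^2$ is stationary at some point of the \K\ cone. At fixed shape $\cV^2\propto x^3$, so $x\,\partial_xE=3E$. By \rf{Ex} this means that
\be
E=-4A^2x^2e^{-2x}\,{bx+1-b\over x+2}\ .
\ee
Stationarity along \rf{flow} requires $\dot E=6(1-u)E$, that is,
\be
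w+3u-4u^2=9(1-u)\,{bx+1-b\over x+2}\ .
\ee
Since $3(bx+1-b)=u(x+2)+3(1-u)x$, this equation becomes
\be\label{nogo}
w=u^2+{9x\over x+2}(1-u)^2\ .
\ee
The right-hand side is strictly positive. We have proved the following statement.

{\it If $D^3\le0$ and $\mu=0$, the potential has no stationary point in the \K\ cone, for any $h$, $a$, $A$ and $W_0$.}

This excludes nonsupersymmetric AdS minima and saddle points as well as supersymmetric vacua.

\section{Uplift from a slope}\label{uplift}

As in \cite{Linde}, we now keep $\mu$ from the start and solve $V=\partial V=0$. The $h-1$ axions other than $\theta$ do not appear in \rf{pot}. They are compact flat directions, as in \cite{BBKR}, and we return to them in section \ref{corr}. We call a vacuum nondegenerate if its Hessian in the remaining fields $(x,\theta,z)$ is positive definite.

At a Minkowski solution the Hessian of $V$ is that of $E$ divided by $\cV^2$. We must therefore find the nondegenerate minima of $E$ with $E<0$, and set $\mu^4=-E$. The minimum in $\theta$ is at $\cos a\theta=1$. The shape enters \rf{E} only through $b(z)$, with a positive coefficient. Thus it must sit at a nondegenerate local maximum $z_*$ of $u$, and there all mixed second derivatives between $x$, $\theta$ and $z$ vanish.

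One possibility is $u_*=1$. Then $J\propto D$, the divisor is ample, and we recover the solutions of \cite{KKLT,Linde,BBKR}. Suppose instead that $u_*<1$, so that \rf{flow} is a nonzero variation of the shape. From $\dot u=0$ and \rf{dots} we find
\be\label{udd}
w_*=-u_*(3-4u_*)\ ,\qquad \ddot u=6w_*(1-u_*)\ .
\ee
A nondegenerate maximum has $\ddot u<0$. It follows that
\be\label{range}
D^3<0\ ,\qquad 0<u_*<{3\over4}\ ,\qquad {1\over2}<b_*<1\ .
\ee
The sign of $D^3$ which makes this direction stable is the same sign which forbids the AdS vacuum in \rf{nogo}.

The condition on $z_*$ can be written in terms of intersection numbers. For $k_2\ne0$, stationarity of $u$ is the equation in $H^4$
\be\label{crit}
{3J^2\over k_0}+{D^2\over k_2}-{4DJ\over k_1}=0\ .
\ee
Let $e$ be a class with $eJ^2=eDJ=0$. By \rf{crit} also $eD^2=0$. Hence $k_0,k_1,k_2$ have no terms linear in $e$ anywhere on the plane spanned by $J$ and $D$, and $e$ does not mix with the direction \rf{flow}. Expanding $\ln u$ to second order in $e$, one finds that the remaining condition for a nondegenerate maximum is
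\be\label{trans}
{3Je^2\over k_0}-{2De^2\over k_1}<0\qquad\text{for all such }e\ne0\ .
\ee
For $h=2$ this condition is empty.

It remains to minimize in $x$. At $z=z_*$, $\theta=0$ the derivative $\partial_xE$ is nonzero at $x=1$. For $x\ne1$ it vanishes if and only if
\be\label{W0}
{W_0\over A}=e^{-x}\Big(2b_*x+2+{1\over x-1}\Big)\ .
\ee
At such a point
\be\label{Exx}
\partial_x^2E=4A^2e^{-2x}\Big(2b_*(x-1)^2+2x-1+{1\over x-1}\Big)\ .
\ee
The bracket is positive for $x>1$. For $x=1-q$ with $0<q<1$ it equals $2q(b_*q-1)+1-1/q$, which is negative because $b_*<1$. On $x>1$ the right-hand side of \rf{W0} has derivative
\be
-e^{-x}\Big(2b_*(x-1)+2+{1\over x-1}+{1\over(x-1)^2}\Big)<0\ ,
\ee
and decreases from $+\infty$ to $0$. Thus there is exactly one minimum $x_*>1$ for each $W_0/A>0$. By \rf{Ex}, $E$ is negative there, and the required uplift is
\be\label{mu}
\mu_*^4=4A^2x_*^2e^{-2x_*}\Big(b_*+{1\over x_*-1}\Big)\ .
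\ee
For $b_*=1/3$, equations \rf{W0} and \rf{mu} agree with those of \cite{Linde}.

Finally, take $\mu^4=\mu_*^4+\delta$ with small $\delta>0$. By the implicit function theorem the nondegenerate minimum persists, and its energy is $\delta/\cV_*^2+O(\delta^2)>0$. Together with section \ref{noads}, this proves our main result.

{\it The model \rf{model} has a nondegenerate Minkowski vacuum with $J\not\propto D$, for some $\mu$, if and only if $D^3<0$ and $u$ has a nondegenerate local maximum on the space of shapes. If this holds, the vacuum exists for every $W_0/A>0$ and is given by \rf{W0}, \rf{mu}. A small increase of $\mu$ turns it into a dS minimum with all $\tau_i$ and $\theta$ massive. At $\mu=0$ the same model has no stationary points.}

The shape does not depend on $W_0$. As $W_0/A\to0$ at fixed $a$, the instanton action grows as $x_*\sim\ln(A/W_0)$, and the volumes of all curves grow as $(x_*/a)^{1/2}$.

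\section{A bottomless well in F-theory}\label{example}

We now show that the geometric condition can be met. Let $B$ be the blow-up of $\mathbb P^3$ along a twisted cubic, let $D$ be its exceptional divisor, and let $L$ be the pullback of a plane. This is the Fano threefold No.~27 of Picard rank two in \cite{MM}. The curve has degree $3$ and its normal bundle has degree $10$, so
\be
L^3=1\ ,\qquad L^2D=0\ ,\qquad LD^2=-3\ ,\qquad D^3=-10\ .
\ee
The quadrics through the curve have class $H=2L-D$ and make $B$ a $\mathbb P^1$ bundle over $\mathbb P^2$. The \K\ cone is spanned by $L$ and $H$, and $-K_B=2L+H$ is very ample. A general Weierstrass model $\pi:Y\to B$ is a smooth Calabi-Yau fourfold. Its tadpole is $\chi(Y)/24=12+15(-K_B)^3=582$ \cite{SVW}. The \K\ potential of F-theory on $Y$ is \rf{model}, with $\cV$ the volume of $B$.

We use the standard counting of fermion zero modes \cite{Witten,Grassi}. An instanton on a prime divisor $S\subset B$ contributes to $W$ if $h^{0,p}(\pi^{-1}S)=(1,0,0,0)$, and can contribute only if $\chi({\cal O}_{\pi^{-1}S})=1$. Since $R^1\pi_*{\cal O}_Y=K_B$, this cohomology is built from $H^p(S,{\cal O}_S)$ and $H^{p-1}(S,K_B|_S)$. The Riemann-Roch theorem then gives $\chi({\cal O}_{\pi^{-1}S})=\frac12K_BS^2$.

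The surface $D$ is rational and ruled. The bundle $K_B|_D$ has degree $-1$ on the ruling, and so has no cohomology. Thus $D$ contributes. Any other prime divisor $S$ is nef, because the two extremal curves of $B$ move in families covering $D$ and $B$ respectively. For such $S$ one has $K_BS^2\le0$. Therefore $D$ is the only contributing prime divisor, in agreement with Grassi's analysis of Fano bases \cite{Grassi}. The nonperturbative superpotential is that of \rf{model}, with $a=2\pi$.

Write $J=t\,(rH+L)$ with $t,r>0$. Then
\be
k_0=t^3(3r^2+6r+1)\ ,\qquad k_1=2t^2r(r+3)\ ,\qquad k_2=t(4r-3)\ ,
\ee
\be
u={(3r^2+6r+1)(4r-3)\over4r^2(r+3)^2}\ ,\qquad
{du\over dr}=-{3(2r+1)(r^3-r^2-3r-3)\over2r^3(r+3)^3}\ .
\ee
By Descartes' rule of signs the cubic has exactly one positive root, and this root is simple. It is the global maximum of $u$, it is nondegenerate, and it lies well inside the cone:
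\be
r_*\approx2.599\ ,\qquad u_*\approx0.322\ ,\qquad b_*\approx0.785\ .
\ee
Thus the vacua of section \ref{uplift} exist for all $W_0/A$, with $\tau\approx14.5\,t^2$ and $\cV\approx0.111\,\tau^{3/2}$.

In this example one can also describe the potential globally. Set $\mu=\theta=0$ and fix $x$ so large that $A(x+1)e^{-x}<W_0$. As $r\to\infty$ one has $b\to1$ and $\cV\to0$, so $V\to-\infty$. The bottomless well, which in \cite{Linde} requires $W_0>A$, is present here for arbitrarily small $W_0$.

On the other hand, $E(x,\theta,z)\ge E(x,0,z_*)$. The latter function tends to zero at both ends of the half-line $x>0$, and $x_*$ is its only local minimum. Hence $E\ge-\mu_*^4$, and
\be
V\ge{\mu^4-\mu_*^4\over\cV^2}
\ee
throughout the \K\ moduli space. After the uplift to dS the potential is positive everywhere.

\section{Corrections and masses}\label{corr}

Large volume is useful only if the minimum does not become too shallow as the volume grows. To check this, consider any vacuum on the branch \rf{range} with $x_*\ge2$. Define $y=x-x_*$, $\vartheta=a\theta$ and $\rho(z)=\cV/\tau^{3/2}$. Using \rf{W0}, the rescaled potential $\hat V=V\cV_*^2/W_0^2$ is
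\be\label{hat}
\hat V={\rho_*^2\over\rho^2(1+y/x_*)^3}\Big[{\mu^4\over W_0^2}+\Big(b(z)+{1\over x_*+y}\Big)F^2-2F\cos\vartheta\Big]\ ,
\ee
where
\be
F(y)={2(x_*+y)\,e^{-y}\over2b_*x_*+2+(x_*-1)^{-1}}\ ,\qquad {\mu_*^4\over W_0^2}=\Big(b_*+{1\over x_*-1}\Big)F(0)^2\ .
\ee
At $\mu=\mu_*$ this is a smooth function of $1/x_*$ on the closed interval $[0,\frac12]$. At the endpoint $x_*=\infty$, with $n=1/b_*$, it becomes
\be\label{limit}
\hat V={\rho_*^2\over\rho^2}\Big[n+n^2b(z)e^{-2y}-2ne^{-y}\cos\vartheta\Big]\ .
\ee
The Hessian of \rf{limit} at the vacuum has blocks $2n$, $2n$ and $n^2\partial_z^2b$, so it is still positive definite.

By compactness of $[0,\frac12]$, there is a closed ball ${\cal N}$ around the vacuum in the variables $(y,\vartheta,z)$ on which the Hessian of $\hat V$ has a positive lower bound. Neither the ball nor the bound depends on $x_*$. At $\mu=0$ the derivative of $\hat V$ along \rf{flow} at the center of ${\cal N}$ is $6(1-u_*)\mu_*^4/W_0^2$, which is also bounded away from zero. We take ${\cal N}$ small enough that this remains true throughout ${\cal N}$.

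Now make the replacements
\be
K\to-2\ln\cV+\delta K+e^{\delta_X}X\bar X\ ,\qquad W\to W+\delta W\ .
\ee
The corrections may depend on all \K\ moduli, including the $h-1$ flat axions $\varphi$. Assume that on ${\cal N}$, for all $\varphi$,
\be\label{small}
|\tau^m\partial^m\delta K|\ ,\quad|\tau^m\partial^m\delta_X|\ ,\quad|\tau^m\partial^m\delta W|/W_0\ \le\ \epsilon\ ,\qquad 0\le m\le4\ ,
\ee
where $\partial$ is any derivative with respect to $\tau_i$ or $\theta_i$.

The rescaled potential is a smooth function of $\cV_*^2e^K$, $\tau K_i$, $\tau^2K_{i\bar j}$, $\delta_X$, $W/W_0$ and $\tau W_i/W_0$. Without the corrections, these quantities and their first two derivatives in $(y,\vartheta,z)$ are bounded uniformly in $x_*$, and $\tau^2K_{i\bar j}$ is uniformly positive. Derivatives in $(y,\vartheta,z)$ are combinations of $\tau\partial$ with bounded coefficients. Therefore the corrections change $\hat V$ and its first two derivatives by $O(\epsilon)$, uniformly in $x_*$.

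For small $\epsilon$ and each $\varphi$, the corrected potential is thus strictly convex on ${\cal N}$ and is larger on the boundary than at the center. It has a unique interior minimum, which depends continuously on $\varphi$. Minimizing over the compact torus of $\varphi$ gives a local minimum in all fields. The same argument allows a small relative change of $\mu^4$. Since $\partial\hat V/\partial(\mu^4/W_0^2)$ lies between two positive constants on ${\cal N}$, this change can be used to adjust the vacuum energy. We conclude:

{\it There are constants $\epsilon_0,c>0$, depending only on the geometry, with the following property. For all $x_*\ge2$ and all corrections obeying \rf{small} with $\epsilon\le\epsilon_0$, one can choose $\mu$ to obtain a minimum in ${\cal N}$ with any energy $0\le V\le c\,W_0^2/\cV_*^2$. At $\mu=0$ the corrected potential has no stationary point in ${\cal N}$.}

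The leading $\alpha'$ correction $\delta K=-2\ln(1+\hat\xi/2\cV)$ \cite{BBHL} has $\epsilon=O(|\hat\xi|\,(a/x_*)^{3/2})$. A term $A_2e^{-2aT}$ in $W$ has $\epsilon=O(x_*^3e^{-x_*}|A_2|/A)$. At fixed $a$, $\hat\xi$ and $A_2/A$, both tend to zero as $W_0/A\to0$. The same holds for any fixed smooth correction to $K$ which is homogeneous of negative degree in the $\tau_i$. No such limit is available in the interval \rf{window}.

Equation \rf{limit} also gives the spectrum at large $x_*$, where $m_{3/2}\simeq W_0/\cV_*$. Take $h=2$ and use the coordinates $\ell=\ln\tau$ and $\sigma=\ln\rho$. The inverse metric $K^{i\bar j}$ has components
\be
g^{\ell\ell}=4b\ ,\qquad g^{\ell\sigma}=-2(3b-1)\ ,\qquad g^{\sigma\sigma}=3(3b-1)\ ,
\ee
and the squared masses are the eigenvalues of $\frac12g^{-1}\partial^2V$. From \rf{limit}, \rf{udd} and $\dot\sigma=3(1-u)$ one finds, at the Minkowski vacuum, $V_{\ell\sigma}=0$ and
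\be
V_{\ell\ell}\simeq2nx_*^2\,m_{3/2}^2\ ,\qquad V_{\sigma\sigma}\simeq{4n^2u_*(3-4u_*)\over9(1-u_*)}\,m_{3/2}^2\ .
\ee
At leading order the eigenvalues are $\frac12g^{\ell\ell}V_{\ell\ell}$ and $\frac12\big(g^{\sigma\sigma}-(g^{\ell\sigma})^2/g^{\ell\ell}\big)V_{\sigma\sigma}$, that is,
\be
m_1^2\simeq4x_*^2\,m_{3/2}^2\ ,\qquad m_2^2\simeq2n(n-1)(2-n)\,m_{3/2}^2\ ,\qquad 1<n<2\ .
\ee
In the example of section \ref{example}, $n\approx1.27$ and $m_2\approx0.71\,m_{3/2}$.

The uplift contributes $\mu_*^4/\cV_*^2\simeq n\,m_{3/2}^2$ to the energy, so the F-terms of the moduli contribute $(3-n)\,m_{3/2}^2$. In ordinary KKLT, $n=3$ and the moduli are almost supersymmetric. Here they carry between one third and two thirds of the supersymmetry breaking, however large the volume is.

\section{Warped branes}\label{warped}

For a $\overline{D3}$ brane in a strongly warped throat one takes $K=-3\ln(\cV^{2/3}-X\bar X)$. Then
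\be
V={P\over\cV^2}\ ,\qquad P=E+{\mu^4\over3}\cV^{2/3}\ .
\ee
With one exponential and $D^3<0$ there are no Minkowski solutions. Indeed, $P=\partial P=0$ implies $E<0$, $x\,\partial_xE=E$ and $\dot E=2(1-u)E$. Equations \rf{Ex} and \rf{Edot} then give
\be\label{warpu}
\dot u=3(1-u)\Big(b+{1-b\over x}\Big)>0\ .
\ee
Since $w<0$, we also have $\dot u<3u-4u^2\le1-u$. Positivity of $\dot u$ forces $0<u<\frac34$ and $\frac12<b<1$. But then \rf{warpu} gives $\dot u>\frac32(1-u)$, a contradiction.

The obstruction disappears for
\be\label{race}
W=W_0+\sum_{k=1}^3A_ke^{-a_kT}+\mu^2X\ ,
\ee
with any three distinct $a_k>0$. Following the method of \cite{Covi}, we first choose the derivatives of $W$ at the desired point, and then solve for the $A_k$.

Assume that $D^3<0$ and that $u$ has a nondegenerate local maximum $z_*$. Let $s=T+\bar T$ and $R(z)=\cV^{2/3}/s$, so that
\be
P=b\,s^2|W'|^2-s\,(W'\overline W+\overline{W'}W)+{\mu^4\over3}sR\ .
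\ee
For small $\lambda>0$ the function $b+\lambda R$ has a nondegenerate minimum $z_\lambda$ near $z_*$. Below, $b$ and $R$ are evaluated there. At an arbitrary real point $T_0>0$ impose
\be\label{jet}
W=1\ ,\quad sW'=f\equiv{2\over b+\lambda R}\ ,\quad s^2W''=g\equiv{(1-b)f^2\over bf-1}\ ,\quad {\mu^4s\over3}=\lambda f^2\ .
\ee
As $\lambda\to0$, one has $bf-1\to1$ and $g\to4(1-b_*)/b_*^2$, which is nonzero by \rf{range}. At $(T_0,z_\lambda)$ we find
\be
P=(b+\lambda R)f^2-2f=0\ ,\qquad \partial_zP=f^2\partial_z(b+\lambda R)=0\ ,
\ee
\be
s\,\partial_TP=P+(bf-1)g-(1-b)f^2=0\ ,
\ee
\be
s^2\partial_T\partial_{\bar T}P=b(2f^2+4fg+g^2)-2(f^2+fg+g)=g^2\Big({2\over f}-b\Big)=\lambda Rg^2\ .
\ee
The quantity $s^2\partial_T^2P$ contains $s^3W'''$ with the nonzero coefficient $bf-1$, so a real choice of $W'''$ makes it vanish. Then
\be
s^2P_{\tau\tau}=s^2P_{\theta\theta}=2\lambda Rg^2>0\ .
\ee
Mixed derivatives involving $\theta$ vanish because the data are real. The mixed derivatives $sP_{\tau z}$ are $O(\lambda)$, since $\partial_zb=-\lambda\,\partial_zR$. The block $P_{zz}$ tends to a positive definite matrix as $\lambda\to0$. Eliminating $z$ therefore changes $s^2P_{\tau\tau}$ only by $O(\lambda^2)$, and the Hessian is positive definite for small $\lambda$.

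The choice of $\lambda$ does not depend on $T_0$. The values of $W'$, $W''$ and $W'''$ determine real $A_k$ through an invertible Vandermonde system, and $W(T_0)=1$ fixes $W_0$. The normalization can be changed by a common rescaling of $W_0$, $A_k$ and $\mu^2$. A small increase of $\mu$ gives dS, as before. Finally, $D_iW=0$ with $W\ne0$ would require $J\propto D$, which is impossible for $D^3<0$.

{\it On every geometry satisfying the condition of section \ref{uplift}, the model \rf{race} with a warped brane has, for suitable coefficients, a nondegenerate dS minimum arbitrarily close to any prescribed value of $\tau$, and no supersymmetric AdS vacuum.}

This statement is weaker than the one for bulk branes. The coefficients $A_k$ are tuned, we have not derived three exponentials from a brane configuration, and nonsupersymmetric AdS extrema are not excluded.

\section{Discussion}\label{disc}

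Denef, Douglas and Florea \cite{DDF} showed that a supersymmetric AdS vacuum requires some linear combination of the contributing divisors to lie in the \K\ cone. For one divisor this is the ampleness condition of \cite{BBKR}. The threefold of section \ref{example} fails this test, and a search which starts from AdS would discard it. Our results show that the test is not necessary for dS vacua, even at small $W_0$ and large volume. This matters especially in F-theory with a Fano base, where an ample divisor has $K_BS^2<0$ and does not satisfy the zero-mode condition.

Several other mechanisms are close to ours. The uplift can give masses to moduli which do not appear in $W$ \cite{CJ,HK}, but those constructions start from a supersymmetric solution for these moduli. A model with two moduli and one exponential was stabilized in \cite{BDRS} with the help of a D-term. The racetrack vacua with a large shift of $W_0$ \cite{Mass} provide further examples of the effect found in \cite{Linde}. The Large Volume Scenario \cite{LVS} does not use a supersymmetric vacuum, but it does uplift an AdS minimum. In that scenario and in \K\ uplifting \cite{BB,Westphal,RW} the $\alpha'$ correction is essential for the minimum; see \cite{Systematic,Coexisting} for numerical surveys. The vacua of section \ref{uplift} use only the tree-level \K\ potential, one exponential, and the tuning of $\mu$ which fixes the cosmological constant.

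Our results, like those of \cite{Linde}, concern four-dimensional supergravity with free parameters. A string realization would have to address three points.

The first is the size of $W_0$. In section \ref{example} the smallest curve has Einstein-frame volume $t$. For $a=2\pi$ the condition $t>1$ requires $x_*\gtrsim92$, or $W_0/A\lesssim10^{-38}$. Smaller flux superpotentials have been constructed in other geometries \cite{SmallCC}, but we have not constructed fluxes on $Y$. The usual questions about warping in KKLT \cite{GHJ} also remain.

The second is the instanton spectrum. We assumed that $A\ne0$ and that fluxes do not change the counting of zero modes. This assumption matters in the example. The divisor $H$ has a smaller volume than $D$, and it would dominate if its zero modes were lifted.

The third is the origin of the uplift. We need $\mu^4\simeq nW_0^2$, far below the tension of an unwarped brane. A small term of the form $\mu^4/\cV^2$ can come from a hidden sector with a moduli-independent \K\ metric \cite{LNR,OKKLT}. It can also come from flux F-terms \cite{SS}, although that option has serious control problems at small $W_0$ \cite{HLSS}.

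We do not claim stronger stabilization in the early universe than that obtained in \cite{Linde} at $W_0\gg A$. At large volume our vacua persist up to energies of order $m_{3/2}^2$ in Planck units, as in ordinary KKLT \cite{KL}.

In summary, the restriction of KKLT without AdS to $W_0>A$ and $a\tau<1.569$ is a property of ample divisors. The model \rf{model} has exactly one other type of nondegenerate Minkowski vacuum, which occurs for $D^3<0$. The corresponding dS vacua exist for all $W_0/A$, have no AdS precursor, and extend to the regime where both the inverse volume and the nonperturbative expansion parameter are arbitrarily small.

\end{document}
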